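\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ufl}{\textsf{Cont-$\lambda$-UFL}}
\newcommand{\opt}{{\tt opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Reps}{\mathsf{Reps}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Exp}{\mathbf{Exp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}

\title{On the Factor Two in Continuous Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In continuous facility location with uniform opening cost $\lambda$, centers may be opened anywhere in a possibly infinite metric space. Chakrabarty, Negahbani, and Sarkar gave a $2.32$-approximation for every metric space, and showed that no factor below $2$ is possible in $(\RR^m,\ell_\infty)$ unless $\mathsf P=\mathsf{NP}$. We ask whether $2$ is the right answer, and find that this depends on the space.

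In $(\RR^m,\ell_\infty)$, with $m$ part of the input, we give a $(2+\eps)$-approximation, matching the lower bound. In an arbitrary metric space we give a $2.1$-approximation that opens centers only at clients. We also prove that, for an absolute constant $\delta>0$, a factor below $2+\delta$ is $\mathsf{NP}$-hard in this generality. The same lower bound follows for continuous $k$-median.

Both algorithms use round-or-cut on a new linear program, which identifies each center by the closest client that it serves.
\end{abstract}

\section{Introduction}
A facility location instance asks us to open some centers, at a price of $\lambda$ each, so as to minimize the total price plus the distances from a set $C$ of clients to their nearest centers. In the \emph{discrete} problem the possible centers are listed in the input. In the \emph{continuous} problem, \ufl{}, every point of the ambient metric space $(X,d)$ is allowed, and $X$ may be too large to inspect.

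Moving each optimal center to its nearest client at most doubles every connection cost. A discrete algorithm can therefore be run on $C$, but its own loss is compounded with this doubling. Chakrabarty, Negahbani, and Sarkar~\cite{CNS} avoided part of the compounding and obtained the factor $2/(1-e^{-2})+o(1)<2.32$. Adapting a reduction of Cohen-Addad, Karthik, and Lee~\cite{CKL}, they also proved that every factor below $2$ is $\mathsf{NP}$-hard in $(\RR^m,\ell_\infty)$. To our knowledge neither bound has been improved. This leaves the following question.
\begin{quote}\emph{Is the doubling the only loss, so that continuous facility location can be approximated within factor $2$?}\end{quote}

\subsection{Our Results}
The answer is yes in the space where the hardness was proved, and no in general.
\begin{itemize}
\item In $(\RR^m,\ell_\infty)$ we give a deterministic $(2+\eps)$-approximation (Theorem~\ref{thm:linf}). The approximation threshold in this space is thus exactly $2$.
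\item In an arbitrary metric space we give a deterministic $2.1$-approximation (Theorem~\ref{thm:general}). Like the algorithm of~\cite{CNS}, it reads only the distances between clients and opens only clients.
\item For some absolute $\delta>0$, no polynomial time algorithm that opens only clients has a factor below $2+\delta$, unless $\mathsf P=\mathsf{NP}$. If the metric is given succinctly, the bound holds for all algorithms (Theorem~\ref{thm:hard}). It carries over to continuous $k$-median, where the previous bound was $2-o(1)$~\cite{CKL}.
\end{itemize}

\subsection{Our Technical Insight}
The linear program of~\cite{CNS} records how much facility mass lies in each ball around a client. We split this mass by \emph{type}. The type of a center is the closest client that it serves, called its \emph{anchor}, together with the distance to that client. There are polynomially many types after discretization, so we can sample types much as one samples facilities in the discrete problem.

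Our rounding selects disjoint balls and opens one point for each. This point has two jobs. It should be near the anchor of a sampled type, to serve clients that use this type. It should also be near the middle of the ball, as a fallback for clients that had no luck in the sampling. In $\ell_\infty$, projecting the anchor onto a smaller concentric ball does the first job with no loss and the second well enough. In a general metric we randomize between the anchor and the middle. Our hardness reduction exploits the same conflict, using three levels of clients that a hidden center can serve together but an open client cannot.

\subsection{Other Related Works and Discussion}
The discrete problem has recently been settled. A result of OpenAI on $k$-median~\cite{OAI}, which builds on the iterative rounding of Byrka et al.~\cite{BGH}, gives the optimal factor $1.463\ldots$ up to $\eps$. Hajiaghayi, Mahdian, and Mirrokni~\cite{HMM} removed the $\eps$. These methods pay essentially $\gamma$ times the opening cost and $1+2e^{-\gamma}$ times the connection cost, for any $\gamma\ge1$. Running them on $C$ gives $\max\{\gamma,2+4e^{-\gamma}\}>2.37$ for the continuous problem, which does not improve on~\cite{CNS}.

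We take the disjoint-ball constraints and their treatment by round-or-cut from~\cite{CNS}. Filtering with a random threshold is due to Shmoys, Tardos, and Aardal~\cite{STA}. Sampling one facility per cluster and the rest independently is due to Chudak and Shmoys~\cite{CS}, and was used with a scaled solution by Byrka and Aardal~\cite{BA}. Mixing several roundings and analyzing them on step functions follows Li~\cite{Li}. Our hypergraph construction adapts that of Dinur, Guruswami, Khot, and Regev~\cite{DGKR}. Related constructions over larger alphabets appear in the work of Austrin, Bhangale, and Potukuchi~\cite{ABP}.

We do not determine the threshold for general metrics. It lies between $2+\delta$ and $2.1$, and our $\delta$ is very small. We also give no new algorithm for continuous $k$-median or $k$-means.

\paragraph*{Organization of this Paper}
Section~\ref{sec:linf} develops the linear program and the rounding, and applies them to $\ell_\infty$. Section~\ref{sec:general} treats general metrics. The hardness proof is in Appendix~\ref{app:hard}.

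\section{Preliminaries}
\begin{definition}[Continuous $\lambda$-UFL]
An instance consists of a metric space $(X,d)$, a set $C\subseteq X$ of $n$ clients, and a price $\lambda>0$. We seek a finite nonempty $S\subseteq X$ minimizing $\cost(S):=\lambda|S|+\sum_{v\in C}d(v,S)$.
\end{definition}
All input numbers are rational. Let $\opt$ be the infimum of the cost, so that $\lambda\le\opt\le n\lambda$. Given $\eps>0$, put $N=\lceil n/\eps\rceil$ and use the set of radii $R=\{0,\lambda/N,2\lambda/N,\dots,\lambda\}$. A \emph{ball} is a pair $(v,r)\in C\times R$. Two balls $(v,r)$ and $(v',r')$ \emph{meet} if $d(v,v')\le r+r'$. A family of balls is \emph{separated} if no two of its members meet. These notions depend only on the metric on $C$. We write $|A|$ also for the Lebesgue measure of $A\subseteq[0,1)$.

\section{Continuous $\lambda$-UFL in $\ell_\infty$}\label{sec:linf}
In this section we prove the following.
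\begin{theorem}\label{thm:linf}
For every $\eps>0$, there is a deterministic algorithm for \ufl{} in $(\RR^m,\ell_\infty)$ that finds a solution of cost at most $(2+\eps)\opt$, in time polynomial in the input length and $1/\eps$.
\end{theorem}
The first two subsections apply to every metric space.

\subsection{Linear program and filtering}
A \emph{type} is a pair $i=(u_i,a_i)\in C\times R$. The variable $y_i$ says that a center with anchor $u_i$ is open at distance $a_i$ from $u_i$. The variable $x_{i,v,\rho}$ says that client $v$ uses this center and is at distance $\rho\in R$ from it. We create $x_{i,v,\rho}$ only if
\begin{equation}\label{eq:adm}
a_i\le\rho\qquad\text{and}\qquad d(u_i,v)\le a_i+\rho .
\end{equation}
For a ball $B=(v,r)$, write $x_i(B)=x_i(v,r):=\sum_{\rho\le r}x_{i,v,\rho}$. Given a guess $\opt_g$, we look for $x,y\ge0$ satisfying
\begin{align}
\lambda\sum_i y_i+\sum_{i,v,\rho}\rho\,x_{i,v,\rho}&\le\opt_g\tag{\textsf{LP}}\label{lp:cost}\\
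\sum_{i,\rho}x_{i,v,\rho}&=1&&\forall v\in C\tag{\textsf{LP}-1}\label{lp:one}\\
\sum_{B\in\mathcal B}x_i(B)&\le y_i&&\forall i,\ \forall\text{ separated }\mathcal B.\tag{\textsf{LP}-2}\label{lp:pack}
\end{align}

\begin{lemma}\label{lem:valid}
The program is feasible if $\opt_g\ge(1+\eps)\opt$.
\end{lemma}
\begin{proof}
Take any solution $S$. We may assume that every client is within $\lambda$ of $S$, since otherwise opening that client lowers the cost. Assign each client $v$ to a nearest center, and let $\rho_v$ be its distance rounded up to $R$. For each center that serves some client, let $u$ be the closest client that it serves, and let $i=(u,\rho_u)$. Set $y_i=1$, and set $x_{i,v,\rho_v}=1$ for all clients $v$ served by this center. Different centers have different anchors, and \eqref{eq:adm} and \eqref{lp:one} hold. If $x_i(B)$ and $x_i(B')$ are both positive, then the center of type $i$ lies in both balls, so they meet. This gives \eqref{lp:pack}. The left side of \eqref{lp:cost} is at most $\cost(S)+\eps\lambda$. Its minimum is therefore at most $\opt+\eps\lambda\le(1+\eps)\opt$.
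\end{proof}

Fix a proposed solution $(x,y)\ge0$ that satisfies \eqref{lp:cost} and \eqref{lp:one}. The \emph{profile} of a client $v$ is the probability distribution that puts mass $x_{i,v,\rho}$ on the pair $(\rho,a_i)$. We represent it by right-continuous step functions $\rho(s)\ge a(s)$ on $[0,1)$, and we are free to rearrange the steps. Put $C_v:=\int_0^1\rho(s)\dee s$. Then \eqref{lp:cost} reads $\lambda\sum_iy_i+\sum_vC_v\le\opt_g$.

The filtering takes a threshold $\alpha\in(0,1]$ and a set $H$, which is either $\{0\}$ or $R$. A \emph{candidate} is a triple $(v,r,h)\in C\times R\times H$ with
\[\sum_{i:\,a_i\ge h}x_i(v,r)\ge\alpha.\]
Its ball is $(v,r)$. Note that $(v,\lambda,0)$ is always a candidate.

\begin{algorithm}[H]\caption{Filtering}\label{alg:filter}
\begin{algorithmic}[1]
\Require $(x,y)$, $\alpha$, $H$
\State $\Reps\gets\emptyset$
\For{each candidate $j=(v,r,h)$, in nondecreasing order of $2r-h$, with ties broken in a fixed order}
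\State add $j$ to $\Reps$ if its ball meets no ball of $\Reps$
\EndFor
\Ensure $\Reps$
\end{algorithmic}
\end{algorithm}

By construction,
\begin{equation}\label{eq:filter}
\text{every candidate $(v,r,h)$ meets some $(c,r',h')\in\Reps$ with $2r'-h'\le2r-h$.}
\end{equation}
Write $B_j$ for the ball of $j$. The balls of $\Reps$ are separated, so the following polynomially many inequalities are instances of \eqref{lp:pack}:
\begin{equation}\tag{\textsf{Sep}}\label{sep}
\sum_{j\in\Reps}x_i(B_j)\le y_i,\qquad
x_i(B)+\sum_{\substack{j\in\Reps\\ B_j\text{ does not meet }B}}x_i(B_j)\le y_i
\qquad\text{for all types $i$ and balls $B$.}
\end{equation}
The rounding will use no other instance of \eqref{lp:pack}.

\subsection{Sampling}
Assume \eqref{sep} and let $\gamma=1/\alpha$. For each $j=(c,r,h)\in\Reps$, fix a probability distribution $p_j$ on the types with $a_i\ge h$ such that $p_j(i)\le\gamma x_i(c,r)$. One exists because $j$ is a candidate. By \eqref{eq:adm},
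\begin{equation}\label{eq:support}
p_j(i)>0\quad\Longrightarrow\quad h\le a_i\le r\quad\text{and}\quad d(c,u_i)\le 2r .
\end{equation}
By \eqref{sep}, the leftover $q_i:=\gamma y_i-\sum_jp_j(i)$ is nonnegative.

For each pair with $p_j(i)>0$ we will specify a point $z(j,i)\in X$. We call these points \emph{faithful} if
\[d(v,z(j,i))\le\rho+a_i\quad\text{whenever $(v,\rho)$ meets $B_j$ and $d(v,u_i)\le\rho+a_i$.}\]
For example, $z(j,i)=u_i$ is faithful.

\begin{algorithm}[H]\caption{Sampling (all random choices are independent)}\label{alg:sample}
\begin{algorithmic}[1]
\Require $(x,y)$, $\Reps$, the distributions $p_j$, and faithful points $z(j,i)$
\State for each $j\in\Reps$, draw a type $i$ from $p_j$ and open $z(j,i)$\label{ln:cluster}
\State for each type $i$, open $u_i$ with probability $\min\{1,q_i\}$\label{ln:left}
\Ensure the set $S$ of open points
\end{algorithmic}
\end{algorithm}

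\begin{lemma}\label{lem:sample}
The expected number of openings is at most $\gamma\sum_iy_i$. Let $v$ be a client with profile $(\rho,a)$. Suppose that $d(v,S)\le b$ in every outcome, and let $Z$ be a step function with $Z\ge\rho+a$. Then
\begin{equation}\label{eq:sample}
\Exp[d(v,S)]\le\int_0^1\gamma e^{-\gamma s}Z(s)\dee s+e^{-\gamma}b .
\end{equation}
\end{lemma}
\begin{proof}
The expected number of openings is at most $|\Reps|+\sum_iq_i=\gamma\sum_iy_i$.

Fix $t\ge0$. For a type $i$ with $a_i\le t$, let $\rho_i$ be the largest radius in $R$ that is at most $t-a_i$. Call $i$ \emph{useful} if moreover $x_i(v,\rho_i)>0$. In this case $d(v,u_i)\le\rho_i+a_i\le t$ by \eqref{eq:adm}. Hence $d(v,S)\le t$ if Line~\ref{ln:left} opens the anchor of a useful type. By faithfulness, the same holds if a useful type $i$ is drawn by some $j$ whose ball meets $(v,\rho_i)$. For each useful $i$, \eqref{sep} gives
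\[q_i+\sum_{j:\,B_j\text{ meets }(v,\rho_i)}p_j(i)=\gamma y_i-\sum_{j:\,B_j\text{ does not meet }(v,\rho_i)}p_j(i)\ge\gamma x_i(v,\rho_i).\]
The sum of $x_i(v,\rho_i)$ over useful types equals $|\{\rho+a\le t\}|$, which is at least $|\{Z\le t\}|$. The outcomes of one draw are mutually exclusive, and different draws and coins are independent. Using $1-p\le e^{-p}$ for each draw and coin, we get
\[\Pr[d(v,S)>t]\le\exp(-\gamma|\{Z\le t\}|).\]

Let $\xi$ be exponential with rate $\gamma$. Put $Y=Z(\xi)$ if $\xi<1$, and $Y=b$ otherwise. The density of $\xi$ is decreasing, so for $t<b$,
\[\Pr[Y>t]=1-\int_{\{Z\le t\}}\gamma e^{-\gamma s}\dee s\ge\exp(-\gamma|\{Z\le t\}|)\ge\Pr[d(v,S)>t].\]
For $t\ge b$ we have $\Pr[d(v,S)>t]=0$. Thus $\Exp[d(v,S)]\le\Exp[Y]$, which is \eqref{eq:sample}.
\end{proof}

\subsection{Approximation algorithm}
Now let $X=(\RR^m,\ell_\infty)$. We use one geometric fact.
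\begin{lemma}\label{lem:clamp}
Let $u,c\in\RR^m$ and $t\ge0$. Obtain $z$ by moving each coordinate $u_k$ to the nearest point of $[c_k-t,c_k+t]$. Then $d(z,c)\le t$, and $d(v,z)\le\max\{d(v,u),\,d(v,c)-t\}$ for all $v\in\RR^m$.
\end{lemma}
\begin{proof}
Only coordinates with $z_k\ne u_k$ need checking. By symmetry, say $z_k=c_k+t<u_k$. If $v_k\le z_k$, then $|v_k-z_k|\le u_k-v_k$. Otherwise $|v_k-z_k|=v_k-c_k-t$.
\end{proof}

Run Algorithm~\ref{alg:filter} with $\alpha=1/2$ and $H=R$. For $j=(c,r,h)\in\Reps$, let $z(j,i)$ be the point of Lemma~\ref{lem:clamp} for $u=u_i$ and $t=r-a_i$. Here $t\ge0$ by \eqref{eq:support}. If $(v,\rho)$ meets $(c,r)$, then $d(v,c)-t\le\rho+a_i$. So these points are faithful, and we can run Algorithm~\ref{alg:sample}.

\begin{lemma}\label{lem:linf}
If \eqref{sep} holds, then $\Exp[d(v,S)]\le2C_v$ for every client $v$.
\end{lemma}
\begin{proof}
Sort the profile of $v$ by $\rho$, and let $r$ be the largest value of $\rho$ on $[0,\frac35)$. Sort this interval by $a$, and put $h=a(\frac1{10})$. Finally, sort each of $[0,\frac1{10})$ and $[\frac1{10},\frac35)$ by $\rho$ again. We now have
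\[a\le h,\ \rho\le r\ \text{ on }[0,\tfrac1{10}),\qquad h\le a\le\rho\le r\ \text{ on }[\tfrac1{10},\tfrac35),\qquad \rho\ge r\ \text{ on }[\tfrac35,1).\]
Also, $\rho$ is nondecreasing on $[0,\frac1{10})$ and on $[\frac1{10},1)$.

The middle interval has length $\frac12$, so $(v,r,h)$ is a candidate. Take $(c,r',h')\in\Reps$ as in \eqref{eq:filter}. Whichever type $i$ it draws, the point it opens is within $r'-a_i\le r'-h'$ of $c$. So in every outcome
\[d(v,S)\le r+r'+(r'-h')\le3r-h .\]
Apply Lemma~\ref{lem:sample} with $\gamma=2$ and $b=3r-h$, taking $Z=\rho+\min\{\rho,h\}$ on $[0,\frac1{10})$ and $Z=2\rho$ elsewhere.

The right side of \eqref{eq:sample} is linear in the quantities $\rho(s)$, $\min\{\rho(s),h\}$, $r$, and $h$. It therefore equals $\int_0^\infty\Phi(\tau)\dee\tau$, where $\Phi(\tau)$ is obtained by replacing each quantity with the indicator that it exceeds $\tau$. Put
\[\mu=|\{s<\tfrac1{10}:\rho(s)\le\tau\}|,\qquad\nu=|\{s\ge\tfrac1{10}:\rho(s)\le\tau\}|.\]
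Then $\{\rho>\tau\}=[\mu,\frac1{10})\cup[\frac1{10}+\nu,1)$. Since $C_v=\int_0^\infty|\{\rho>\tau\}|\dee\tau$, it suffices to show that $\Phi(\tau)\le2(1-\mu-\nu)$.

\emph{Case $\tau<h$.} Here $\nu=0$ and $\Phi=2(e^{-2\mu}-e^{-2})+2e^{-2}=2e^{-2\mu}$. This is at most $2(1-\mu)$ because $\mu\le\frac1{10}$.

\emph{Case $h\le\tau<r$.} Here $\nu\le\frac12$ and $\Phi=(e^{-2\mu}-e^{-1/5})+2(e^{-1/5-2\nu}-e^{-2})+3e^{-2}$. Thus
\[\Phi+2\mu+2\nu=\big(e^{-2\mu}+2\mu-e^{-1/5}\big)+\big(2e^{-1/5-2\nu}+2\nu\big)+e^{-2}.\]
The first bracket increases with $\mu$, so it is at most $0.2$. The second is convex in $\nu$, so it is at most $\max\{2e^{-1/5},\,2e^{-6/5}+1\}<1.64$. As $e^{-2}<0.14$, the total is below $2$.

\emph{Case $\tau\ge r$.} Here $\mu=\frac1{10}$ and $\mu+\nu\ge\frac35$. Hence $\Phi=2\int_{\mu+\nu}^12e^{-2s}\dee s\le2(1-\mu-\nu)$, since $2e^{-6/5}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
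Fix $\opt_g$ and run the ellipsoid method~\cite{GLS} on the program. For a proposed point, check nonnegativity, \eqref{lp:cost}, and \eqref{lp:one}. Then compute $\Reps$ and check \eqref{sep}. Return any violated constraint as a cut. In polynomial time we either learn that the program is infeasible or reach a point that passes every check. For such a point, Lemmas~\ref{lem:sample} and~\ref{lem:linf} give expected cost at most $2\lambda\sum_iy_i+2\sum_vC_v\le2\opt_g$.

Algorithm~\ref{alg:sample} makes polynomially many independent choices, each with polynomially many outcomes. Charging $\lambda$ per opening, we can compute the conditional expected cost exactly after fixing any of these choices. Fixing them one at a time removes the randomness.

We try the guesses $\lambda,(1+\eps)\lambda,(1+\eps)^2\lambda,\dots$ until one succeeds. By Lemma~\ref{lem:valid}, this happens with $\opt_g\le(1+\eps)^2\opt$. Rescaling $\eps$ completes the proof.
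\end{proof}

The theorem extends to any hyperconvex space in which we can find a common point of finitely many balls $B(v_k,r_k)$ with $d(v_k,v_l)\le r_k+r_l$. Indeed, Lemma~\ref{lem:clamp} is needed only for $v\in C$, and the balls $B(c,t)$ and $B(v,\max\{d(v,u),d(v,c)-t\})$, $v\in C$, satisfy this condition.

\section{Continuous $\lambda$-UFL in General Metrics}\label{sec:general}
We now drop all assumptions on $X$. The same program gives a factor close to $2$, and we show that $2$ itself is out of reach.

\subsection{Approximation algorithm}
\begin{theorem}\label{thm:general}
There is a deterministic polynomial time algorithm that, given $\lambda$ and the distances between clients, finds $S\subseteq C$ with $\cost(S)\le2.1\cdot\opt$.
\end{theorem}
We always filter with $H=\{0\}$, and we choose between two roundings.

\begin{algorithm}[H]\caption{Rounding in a general metric}\label{alg:general}
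\begin{algorithmic}[1]
\State With probability $0.6$, filter with $\alpha=0.4$ and run Algorithm~\ref{alg:sample} with $z(j,i)=u_i$.\label{ln:anchor}
\State Otherwise filter with a random $\alpha$ and open $c$ for each $(c,r,0)\in\Reps$. With overall probability $0.045$, $\alpha$ is uniform in $[0.3,0.4]$. With overall probability $0.355$, it is uniform in $[0.56,1]$.\label{ln:middle}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:general}
If \eqref{sep} holds for every $\alpha$ used, then Algorithm~\ref{alg:general} makes at most $2.099\sum_iy_i$ openings in expectation, and $\Exp[d(v,S)]\le2.099\,C_v$ for every client $v$.
\end{lemma}
\begin{proof}
In Line~\ref{ln:middle}, summing the first inequality of \eqref{sep} over the types gives $\alpha|\Reps|\le\sum_iy_i$. With Lemma~\ref{lem:sample}, the expected number of openings is at most $\sum_iy_i$ times
\[0.6\cdot2.5+\frac{0.045}{0.1}\ln\frac43+\frac{0.355}{0.44}\ln\frac1{0.56}<2.098 .\]

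Sort the profile of $v$ by $\rho$, and put $F(\tau)=|\{\rho\le\tau\}|$. Let $r_\alpha$ be the least radius with $F(r_\alpha)\ge\alpha$, so that $r_\alpha>\tau$ exactly when $F(\tau)<\alpha$. By \eqref{eq:filter}, the candidate $(v,r_\alpha,0)$ meets some $(c,r',0)\in\Reps$ with $r'\le r_\alpha$. Thus $d(v,S)\le2r_\alpha$ in Line~\ref{ln:middle}. In Line~\ref{ln:anchor}, \eqref{eq:support} gives $d(v,S)\le4r_{0.4}$, and we apply Lemma~\ref{lem:sample} with $\gamma=2.5$, $Z=2\rho$, and $b=4r_{0.4}$. Decomposing both bounds into levels as before,
\[\Exp[d(v,S)]\le2\int_0^\infty\psi(F(\tau))\dee\tau,\qquad
\psi(f):=0.6\Big(e^{-2.5f}-e^{-2.5}+2e^{-2.5}\,\one[f<0.4]\Big)+M(f).\]
Here $M(f)$ is the probability that Line~\ref{ln:middle} is run with $\alpha>f$. It is piecewise linear, with values $0.4$, $0.4$, $0.355$, $0.355$, $0$ at the breakpoints $0$, $0.3$, $0.4$, $0.56$, $1$.

We claim that $\psi(f)\le1.0495(1-f)$ on $[0,1]$. The function $\psi$ is convex between consecutive breakpoints, and its only jump is downward, at $0.4$. So the following checks suffice.
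\[\begin{array}{l|ccccc}
f&0&0.3&0.4^-&0.56&1\\\hline
\psi(f)\le&1.0493&0.7327&0.6250&0.4538&0\\
1.0495(1-f)\ge&1.0495&0.7346&0.6297&0.4617&0
\end{array}\]
Since $C_v=\int_0^\infty(1-F(\tau))\dee\tau$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As $\alpha$ varies, the set of candidates changes only at the polynomially many values $\sum_ix_i(v,r)$. We can therefore list all resulting sets $\Reps$ and check \eqref{sep} for each. Run the ellipsoid method as in the proof of Theorem~\ref{thm:linf}. Derandomize Line~\ref{ln:anchor} as before, and return the cheapest of its output and the outputs of Line~\ref{ln:middle}. By Lemma~\ref{lem:general}, the cost is at most $2.099(1+\eps)^2\opt$. Take $\eps=10^{-4}$.
\end{proof}

\subsection{Hardness of approximation}
\begin{theorem}\label{thm:hard}
There is an absolute constant $\delta>0$ such that, given an instance of \ufl{} on a finite metric space and a number $T$, it is $\mathsf{NP}$-hard to distinguish between these cases:
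\begin{itemize}
\item some $S\subseteq X$ has $\cost(S)\le T$;
\item every $S\subseteq C$ has $\cost(S)\ge(2+\delta)T$.
\end{itemize}
If $X$ may be exponentially large, with distances computed by a given circuit, then the second case can be required of every $S\subseteq X$.
\end{theorem}
The proof is in Appendix~\ref{app:hard}. Every finite metric embeds isometrically in $\ell_\infty$, so the algorithm of Theorem~\ref{thm:linf} has to open points outside $C$, unless $\mathsf P=\mathsf{NP}$. Also, running an algorithm for continuous $k$-median with $k=1,\dots,n$ approximates \ufl{} within the same factor. Hence the bound $2+\delta$ holds for continuous $k$-median in both settings of the theorem.

\appendix
\section{Details of the Hardness Result}\label{app:hard}
We apply two reductions to the same SAT formula $\varphi$ and combine their outputs. The first is known.
\begin{theorem}[\cite{FHKS}]\label{thm:col}
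For some constant $\kappa>0$, a polynomial time reduction maps $\varphi$ to a $5$-regular graph $G=(V,E)$. If $\varphi$ is satisfiable, then $G$ is $3$-colorable. Otherwise every $3$-coloring of $G$ has at least $5\kappa|V|$ monochromatic edges.
\end{theorem}
In the second case, every $3$-colorable induced subgraph has at most $(1-\kappa)|V|$ vertices. The other reduction is proved in Section~\ref{app:hyper}. A \emph{cover} of a hypergraph is a set of vertices that intersects every hyperedge.

\begin{lemma}\label{lem:hyper}
Let $q$ be a positive multiple of $3$ and let $\theta>0$. For some constant $D$, a polynomial time reduction maps $\varphi$ to a hypergraph on a vertex set $W\times\ZZ_q$, with at most $D|W|$ hyperedges, each of size at most $q+4$, such that the following hold.
\begin{itemize}
\item If $\varphi$ is satisfiable, then there is $\chi:W\to\ZZ_q$ such that $\{(w,\chi(w)+\sigma q/3):w\in W\}$ is a cover for each $\sigma\in\{0,1,2\}$.
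\item Otherwise every cover has at least $(1-\theta)q|W|$ vertices.
\end{itemize}
\end{lemma}

\subsection{A covering problem with three levels}
Fix $\theta=\kappa/144$, a multiple $q\ge720/\kappa$ of $3$, and $\omega=\kappa/72$. Put $k=|V||W|$. By taking disjoint copies of $G$, we may assume $k\ge16/\omega$.

The \emph{sites} are the $qk$ elements of $V\times W\times\ZZ_q$. For $\sigma\in\{0,1,2\}$, the \emph{group} $(v,w,\sigma)$ consists of the sites $(v,w,t)$ with $\sigma q/3\le t<(\sigma+1)q/3$. Define a graph $\Gamma$ on the $3k$ groups. Join $(v,w,\sigma)$ to $(v,w,\sigma')$ for $\sigma'\ne\sigma$, and to $(v',w,\sigma)$ for $vv'\in E$. This graph is $7$-regular. For each $w$, an independent set of $\Gamma$ gives a proper $3$-coloring of an induced subgraph of $G$.

A \emph{demand} is a set of sites with a level and a penalty. The demands are:
\begin{itemize}
\item at level $0$, each single site, with penalty $\pi_0=\frac56-\frac1q$;
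\item at level $1$, the union of the two groups of each edge of $\Gamma$, with penalty $\pi_1=\frac1{36}$;
\item at level $2$, each set $\{v\}\times A$ for $v\in V$ and a hyperedge $A$, with penalty $\pi_2=1$.
\end{itemize}
A family $\T$ of demands \emph{hits} a demand $Q$ if $Q$ intersects a member of $\T$ whose level is at most that of $Q$. Let $\val(\T)$ be $|\T|$ plus the total penalty of the demands that $\T$ does not hit. Let $\Pi=\pi_0qk+\pi_1\cdot21k/2$ be the total penalty at levels $0$ and $1$, and put
\[P:=\Pi+k\Big(1+\frac1q-\frac1{36}\Big).\]
Note that $P+\omega k\le qk$.

\begin{lemma}\label{lem:levels}
If $\varphi$ is satisfiable, then some set $S^*$ of $k$ sites intersects every level-$2$ demand, and the demands disjoint from $S^*$ have total penalty $P-2k$. Otherwise $\val(\T)\ge P+\omega k$ for every $\T$.
\end{lemma}
\begin{proof}
\textbf{Satisfiable case.} Take a proper coloring $c:V\to\{0,1,2\}$, and let
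\[S^*=\{(v,w,\chi(w)+c(v)q/3):v\in V,\ w\in W\}.\]
It intersects every level-$2$ demand by Lemma~\ref{lem:hyper}. Its site for $(v,w)$ lies in the group with index $\lfloor3\chi(w)/q\rfloor+c(v)\bmod3$. These $k$ groups are independent in $\Gamma$. So $S^*$ intersects $7k$ demands of level $1$ and $k$ demands of level $0$. The remaining penalty is $\Pi-\pi_0k-7k/36=P-2k$.

\textbf{Unsatisfiable case.} Adding to $\T$ a level-$2$ demand that is not hit does not increase $\val(\T)$. So assume that all level-$2$ demands are hit. Let $\T$ have $n_j$ members of level $j$. Their union contains a cover of each of the $|V|$ copies of the hypergraph. Hence
\[n_0+\tfrac{2q}3n_1+(q+4)n_2\ge(1-\theta)qk,\qquad\text{and so}\qquad\frac{n_0}q+\frac{2n_1}3+n_2\ge\Big(1-\theta-\frac4q\Big)k .\]
Let $U$ be the set of groups that intersect a member of $\T$ of level $0$ or $1$. Then $|U|\le n_0+2n_1$. Independent sets of $\Gamma$ have size at most $(1-\kappa)k$, so $U$ spans at least $|U|-(1-\kappa)k$ edges. Therefore $\T$ hits at most $6|U|+(1-\kappa)k$ demands of level $1$. It hits $n_0$ demands of level $0$. Altogether,
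\begin{align*}
\val(\T)&\ge n_0+n_1+n_2+\Pi-\pi_0n_0-\frac{6(n_0+2n_1)+(1-\kappa)k}{36}\\
&=\Pi+\frac{n_0}q+\frac{2n_1}3+n_2-\frac{(1-\kappa)k}{36}
\ \ge\ P+k\Big(\frac\kappa{36}-\theta-\frac5q\Big)\ \ge\ P+\omega k.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
Fix a positive rational $\eta\le\min\{\frac18,\frac{\omega}{4(1+4D)}\}$, and set
\[r_0=1,\quad h_0=1+\eta^2,\qquad r_1=1+2\eta^2,\quad h_1=r_1+\eta,\qquad r_2=r_1+2\eta,\quad h_2=2 .\]
Then $r_0+r_1=2h_0$, $r_1+r_2=2h_1$, and $r_2\le\frac32$. Choose a constant $\lambda\ge16q/\omega$ for which the three numbers $N_j:=\pi_j\lambda/(2(h_j-r_j))$ are integers.

For each level-$j$ demand $Q$, create $N_j$ clients, and join each of them to every site of $Q$ by an edge of length $r_j$. Add two \emph{hubs}. For $j=0,1$, join hub $j$ to every level-$j$ client by an edge of length $h_j$. Let $X$ consist of the clients, sites, and hubs, with the shortest-path metric truncated at $4$. Let $L$ be the sum over all clients of $r_j$, where $j$ is the client's level. Put
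\[T:=L+\lambda(2+P/2).\]
There are $O(k)$ clients and all parameters are constants, so $T=O(\lambda k)$.

\textbf{Satisfiable case.} Open $S^*$ and both hubs. A level-$j$ client pays at most $r_j$ if its demand intersects $S^*$. Otherwise $j\le1$ and it pays at most $h_j$. The cost is at most $\lambda(k+2)+L+\frac\lambda2(P-2k)=T$.

\textbf{Unsatisfiable case.} Let $S\subseteq C$, and let $\T$ be the family of demands that have a client in $S$. The graph is bipartite with the clients on one side, and all edges have length at least $1$. So two distinct clients at distance less than $4$ have a shortest path with exactly two edges.

Every level-$j$ client outside $S$ pays at least $r_j+1=2r_j-(r_j-1)$. If $\T$ does not hit its demand, then it pays at least $2h_j$. Indeed, a two-edge path to $S$ must go either through hub $j$, or through a site to a client of higher level. For $j\le1$ these paths have length at least $2h_j$, and for $j=2$ they do not exist. A demand that is not hit thus pays at least $2N_j(h_j-r_j)=\pi_j\lambda$ on top of $2r_j$ per client. Each client in $S$ falls short of these bounds by at most $4$.

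Let $\Delta$ be the sum of $r_j-1$ over all clients. There are $21k/2$ demands of level $1$ and at most $Dk$ of level $2$. Since $N_2\le\lambda$,
\[\Delta\le\frac{21k}2\cdot\frac{\lambda}{72\eta}\cdot2\eta^2+Dk\cdot\lambda\cdot4\eta\le(1+4D)\eta\lambda k\le\frac{\omega\lambda k}4 .\]
Using $|S|\ge|\T|$ and Lemma~\ref{lem:levels},
\begin{align*}
\cost(S)&\ge2L+(\lambda-4)\val(\T)-\Delta\ \ge\ 2L+\lambda(P+\omega k)-4qk-\Delta\\
&=2T+\omega\lambda k-4\lambda-4qk-\Delta\ \ge\ 2T+\frac{\omega\lambda k}4 .
\end{align*}
As $T=O(\lambda k)$, this is at least $(2+\delta)T$ for an absolute constant $\delta>0$.

\textbf{Succinct metrics.} Replace each site or hub $p$ by points $(p,\xi)$, one for each truth assignment $\xi$ of $\varphi$. If $\xi$ satisfies $\varphi$, then $(p,\xi)$ inherits the distances of $p$, and distinct such copies of $p$ are at distance $1$. If not, then $(p,\xi)$ is at distance $4$ from every other point. All nonzero distances in $X$ lie in $[1,4]$, so this is a metric, and a polynomial-size circuit computes it. The satisfiable case is unchanged. In the unsatisfiable case, any open point outside $C$ can be replaced by a client without raising the cost. \qed

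\subsection{Proof of Lemma~\ref{lem:hyper}}\label{app:hyper}
An \emph{$\ell$-layered label cover} has sets of variables $Y_1,\dots,Y_\ell$ with label sets $\Sigma_1,\dots,\Sigma_\ell$. For $i<j$, certain pairs $(x,x')\in Y_i\times Y_j$ carry a constraint $\phi_{xx'}:\Sigma_i\to\Sigma_j$, which is satisfied if it maps the label of $x$ to that of $x'$.

\begin{theorem}[{\cite[Theorem 3.3]{DGKR}}]\label{thm:lc}
For all $\ell$ and $\zeta>0$, a polynomial time reduction maps $\varphi$ to an $\ell$-layered label cover with label sets of constant size. If $\varphi$ is satisfiable, then some labeling satisfies all constraints. Otherwise no labeling satisfies more than a $\zeta$ fraction of the constraints between any two layers. Moreover, for every $\beta>0$, if we choose at least $\lceil2/\beta\rceil$ layers and at least a $\beta$ fraction of the variables in each, then for some two of these layers at least a $\beta^2/4$ fraction of their constraints join chosen variables.
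\end{theorem}
The layers in~\cite{DGKR} are products of the two sides of a biregular label cover. We take that label cover to be the parallel repetition of Feige's 3SAT-5~\cite{Feige}. Then each variable is in a bounded number of constraints, and the layer sizes are within a constant factor of one another.

We also need one fact about dense sets of vectors. Its proof is a coordinate-by-coordinate coupling in the style of Marton~\cite{Marton}.
\begin{claim}\label{clm:rainbow}
For all $q\ge2$ and $\beta>0$ there is an integer $t\ge1$ with the following property. For every finite $\Sigma$, every $A\subseteq\ZZ_q^\Sigma$ of density at least $\beta$ contains $f_0,\dots,f_q$, not necessarily distinct, such that $\{f_0(a),\dots,f_q(a)\}=\ZZ_q$ for all but at most $t$ coordinates $a\in\Sigma$.
\end{claim}
\begin{proof}
Reveal a uniformly random element of $A$ one coordinate at a time. Call a prefix \emph{skewed} if, given it, some value of the next coordinate has probability below $1/(q+1)$. By Pinsker's inequality, this conditional law then has relative entropy at least $2/(q(q+1))^2$ with respect to the uniform law. By the chain rule, the expected sum of these relative entropies over all coordinates is at most $\ln(1/\beta)$. So the expected number of skewed prefixes is at most $q^2(q+1)^2\ln(1/\beta)/2$.

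Now generate $f_0,\dots,f_q$ together, each according to its own conditional laws. If some current prefix is skewed, draw the next coordinates independently. Otherwise choose a uniformly random bijection from $\{0,\dots,q\}$ to $\ZZ_q\cup\{*\}$. A vector that is assigned an element of $\ZZ_q$ takes that value. The vector assigned $*$ draws from what is left of its conditional law after removing mass $1/(q+1)$ from each value, normalized. Each vector has the correct conditional law, and all $q$ values appear.

Thus every $f_j$ is uniform on $A$, and the expected number of coordinates that miss a value is at most $q^2(q+1)^3\ln(1/\beta)/2$.
\end{proof}

\paragraph{Construction.}
Put $\beta=\theta/8$ and take $\ell\ge(4/\theta)\lceil2/\beta\rceil$. Take $t$ from Claim~\ref{clm:rainbow}, and an integer $s$ with $(1-q^{-t})^s<\beta$. Apply Theorem~\ref{thm:lc} with $\zeta<\beta^2/(12st^2)$.

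Let $K=\max_i|Y_i|q^{|\Sigma_i|}$. For each $x\in Y_i$ and $f\in\ZZ_q^{\Sigma_i}$, create $\lceil K/(|Y_i|q^{|\Sigma_i|})\rceil$ copies of a vertex $(x,f)$. This number is bounded by a constant, and each layer gets between $K$ and $2K$ vertices. For each constraint $\phi=\phi_{xx'}$, make
\[(x,f_0),\dots,(x,f_q),\ (x',g_0),(x',g_1),(x',g_2)\]
a hyperedge, for every choice of copies, whenever for each label $a$ of $x$ the values $f_0(a),\dots,f_q(a)$, $g_0(\phi(a))$, $g_1(\phi(a))$, $g_2(\phi(a))$ include all of $0$, $q/3$, and $2q/3$. Repeated vertices are allowed.

Adding a constant to all coordinates of $f$ splits the vertices into orbits of size $q$. Let $W$ contain one vertex from each orbit, and identify $(w,b)\in W\times\ZZ_q$ with the shift of $w$ by $b$. The number of hyperedges is $O(|W|)$.

\paragraph{Satisfiable case.}
Let $x\mapsto a_x$ satisfy all constraints. For each $\sigma$, the vertices $(x,f)$ with $f(a_x)=\sigma q/3$ form a cover. So we may take $\chi(w)=-f(a_x)$, where $w$ is a copy of $(x,f)$.

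\paragraph{Unsatisfiable case.}
Suppose that a set $I$ with more than a $\theta$ fraction of the vertices contains no hyperedge. The average over layers of the density of $I$ is at least $\theta/2$. So at least $\theta\ell/4$ layers have density at least $\theta/4$. Let $I_x$ be the set of $f$ such that some copy of $(x,f)$ is in $I$, and call $x$ \emph{heavy} if $I_x$ has density at least $\beta$. In each of those layers, at least a $\beta$ fraction of the variables are heavy. By Theorem~\ref{thm:lc}, for some $i<j$, at least a $\beta^2/4$ fraction of the constraints between $Y_i$ and $Y_j$ join heavy variables.

For each heavy $x\in Y_i$, Claim~\ref{clm:rainbow} gives $f_0,\dots,f_q\in I_x$ and a set $L_x$ of at most $t$ labels outside which these vectors take all values. We may assume that $L_x$ is nonempty.

Fix a heavy $x'\in Y_j$, and consider the sets $\phi_{xx'}(L_x)$ for its heavy neighbors $x\in Y_i$. For each such set there is a $\sigma$ such that no $g\in I_{x'}$ is identically $\sigma q/3$ on it. Otherwise three such vectors, together with $f_0,\dots,f_q$, would form a hyperedge inside $I$. If $3s$ of the sets were pairwise disjoint, then $s$ of them would share the same $\sigma$, and $I_{x'}$ would have density at most $(1-q^{-t})^s<\beta$. So the union $L_{x'}$ of a maximal disjoint subfamily has at most $3st$ labels, and it intersects every one of the sets.

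Give each heavy variable of $Y_i\cup Y_j$ an independent uniformly random label from its list, and label arbitrarily any variable with no list or an empty one. Each constraint between heavy variables of these two layers is satisfied with probability at least $1/(3st^2)$. Hence some labeling satisfies at least a $\beta^2/(12st^2)>\zeta$ fraction of the constraints between $Y_i$ and $Y_j$, a contradiction. Therefore every cover has at least $(1-\theta)q|W|$ vertices. \qed

\end{document}
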